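\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\QED}{\hspace*{\fill}\rule{2mm}{2mm}\medskip}

\begin{document}
\title{On the range of validity of singular diffusion for the long range exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the singular diffusion equation for the driven long range exclusion process in every dimension, allowing the density to approach the singularity as the size $N$ of the system grows. The equation holds if and only if the density of vacancies is much larger than $N^{-1}$ for $d=1$, than $N^{-2}\log N$ for $d=2$, and than $N^{-2}$ for $d\geq3$. On $\Z^d$, $d\geq3$, we also show that vacancies with a density of order $1/|x|$ disappear at a deterministic time, which we compute.
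\end{abstract}

\section{Introduction.}
In the long range exclusion process of Spitzer \cite{Sp}, each particle leaves its site at rate one and performs an instantaneous random walk until it finds a vacant site. When vacancies are rare, a single move can cross the whole system. Liggett \cite{Li} constructed the process in infinite volume by monotonicity, and its invariant measures were studied in \cite{Li,AG}.

A one-dimensional system of this kind is the basic example in the theory of self-organized criticality of Carlson, Chayes, Grannan and Swindle \cite{CCGS}. Its hydrodynamic equation has a diffusion coefficient with a pole at density one. A driven, dissipative system is pushed towards that pole, and the critical exponents are read off from the equation. The equation was derived rigorously in \cite{CCGS,CGST}, in dimension one and for density profiles which do not depend on the size of the system. The theory, however, uses it at a distance from the pole which vanishes as the system grows. Carlson and Swindle \cite{CS} describe a regime of hard driving in which it should fail because of fluctuations. To our knowledge, the problem of proving when singular diffusion holds near the pole has remained open, and for $d\geq2$ the hydrodynamic limit of Spitzer's process has not been established even at fixed density.

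We solve this problem for the process on a torus, with smooth injection and dissipation rates and smooth macroscopic profiles. (The dissipation may be confined to a layer, but we do not treat absorbing walls.) If the density of vacancies is of order $s_N$, the equation holds exactly when
\begin{equation}\label{cond}
\frac{N^2s_N}{\gamma_N}\to\infty,\qquad
\gamma_N:=\begin{cases}N&d=1,\\ \log N&d=2,\\ 1&d\geq3.\end{cases}
\end{equation}
In terms of the drive, the injection rate per site must be $o(1/\gamma_N)$.

When $s_N\to0$, the vacancies follow an equation of very fast diffusion, $\partial_t\sigma=-\Delta(1/\sigma)$ up to sources and a linear change of coordinates. Fast diffusion was obtained in \cite{HJV} from a zero-range process with bounded rates at diverging density. In the whole space, solutions of very fast diffusion can vanish in a finite time \cite{DP}. We prove that the long range exclusion process on $\Z^d$ does so too: without any injection, it reaches the full configuration at the time predicted by the equation.

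The difficulty is that near the pole the jumps have diverging length, and every fixed window sees only the full configuration. We therefore make no use of block estimates. We count the steps made at each site, and compare this count with the one in a sequence of stationary queueing networks. To pass from one network to the next we need a bound for a parking problem, valid for arbitrary inhomogeneous intensities. It depends on the geometry only through the diagonal of the Green function, which is the origin of $\gamma_N$.

Several ingredients are known. The stacks of instructions and the least action principle come from \cite{DF,FLP,RS}. Embedding a configuration into a slightly denser one by random walks is an idea of \cite{RSZ}. Parking with homogeneous intensities is studied in \cite{DGJLS,BP}. Moving Poisson additions in time by the abelian property, and bounding an infinite system from below by dissipative finite ones, were used in \cite{MRSV} to prove finite time absorption for the driven one-dimensional sandpile.

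Section 2 contains the definitions, Section 3 the parking estimate, and Section 4 the comparison with stationary networks. In Section 5 we prove that (\ref{cond}) is sufficient and necessary. Section 6 deals with absorption on $\Z^d$.

\section{Definitions.}
\subsection{Configurations and topplings.}
In Sections 2--4, $S$ is a finite set and $p(x,y)\geq0$ is a kernel on $S$ with zero diagonal, with row and column sums at most one, and with finite Green function $G=\sum_{n\geq0}p^n$. We put
\[
Pw(x)=\sum_y p(x,y)w(y),\qquad Qw(y)=\sum_x w(x)p(x,y),\qquad \gamma=\max_xG(x,x).
\]
Then $G(x,y)\leq\gamma$ and $Q^n\to0$. We write $e_x$ for the indicator of $x$, $\|\cdot\|$ for the supremum norm, and $\langle v,w\rangle=\sum_xv(x)w(x)$.

A configuration is a function $\zeta:S\to\Z$, whose values are called heights. Negative heights are allowed. To {\it topple} $x$ is to remove a particle from $x$ and to send it to $y$ with probability $p(x,y)$. With the remaining probability the particle is lost.

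Particles are injected at $x$ at the times of a Poisson process of rate $j(x)\geq0$, and each site has a Poisson clock of rate one. A site of height one topples when its clock rings. A site of height at least two topples at once. On $\{0,1\}^S$ this is the long range exclusion process $\eta_t$, with injection and loss. We denote by $D^\zeta_t(y)$ the number of topplings of $y$ during $[0,t]$, starting from $\zeta$. A random $\zeta$ is always taken independent of the subsequent dynamics.

\subsection{Monotonicity.}
Attaching one random walk to each ring and each injection gives a coupling which preserves the order of configurations in $\{0,1\}^S$, cf.\ \cite{AG}. We call it the basic coupling.

We shall mostly use a second coupling. Each site carries a stack of independent instructions, and its $n$-th toppling follows the $n$-th instruction. Fix the stacks, clocks and injections. A {\it schedule} is a time-ordered sequence of topplings, finite on bounded time intervals. It is {\it legal} if each toppling either occurs at a site of height at least two, or is the first toppling at the time of a ring and occurs at the ringing site, of height at least one. It is {\it complete} if all heights are at most one after the topplings of any time $t\geq0$, and every site of height one just before a ring of its clock is toppled at that time. The true dynamics is legal and complete.

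\begin{lemma}\label{least}
Let $\zeta\leq\zeta'$. Let $w_t$ count the topplings up to time $t$ in a legal schedule for $\zeta$, and $w'_t$ those in a complete schedule for $\zeta'$. Then $w_t\leq w'_t$ for all $t$.
\end{lemma}
\Proof Consider the first toppling, at $x$ and time $t$, by which $w$ exceeds $w'_t$. Just before it, the two counts agree at $x$ and the legal count is not larger elsewhere. The height of $x$ in the legal schedule is therefore at most its height under $w'_t$, which is at most one. So the toppling is caused by a ring at $x$. But then $w_{t-}\leq w'_{t-}$ and $w_{t-}(x)=w'_{t-}(x)=w'_t(x)$. In the complete schedule, $x$ thus has height one before the ring and is not toppled, a contradiction.\QED

In the schedules below, no decision depends on an unused instruction or on future rings and injections. These remain independent of the past.

\subsection{Two notations.}
For real random variables we write $X\preceq_cY$ if $\E\phi(X)\leq\E\phi(Y)+c$ for every bounded, nondecreasing, $1$-Lipschitz $\phi$. Such relations can be chained, and the errors add. For $X\geq0$ and a constant $M\geq0$, $X\preceq_cM$ implies $\E(X-M)^+\leq c$, and $M\preceq_cX$ implies $\E(M-X)^+\leq c$.

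A {\it field} is a random configuration whose coordinates are independent, and are all Bernoulli or all Poisson.

\section{A parking estimate.}
Given $\xi\in\Z^S$, topple sites of positive height until there are none. Positive units are cars and negative units are parking spots. The number $U^\xi(y)$ of topplings of $y$ does not depend on the order and is nondecreasing in $\xi$, by Lemma \ref{least} applied to $1+\xi$ at time zero.

\begin{proposition}\label{park}
Let $0<\epsilon<1$, and let $X,Y$ be independent fields with $\E X\leq(1-\epsilon)\E Y$ at every site. Then
\[
\max_y\E U^{X-Y}(y)\leq192\,\gamma\,\epsilon^{-2}.
\]
\end{proposition}
\Proof By binomial approximation and Fatou's lemma, it suffices to treat the case where all $X(x)$ and $Y(x)$ are finite sums of independent Bernoulli variables. Put $\beta=\E Y$. For $0\leq u\leq\epsilon/2$ let $\Pi$ be an independent Poisson field of mean $u\beta$, and set
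\[
\xi=X+\Pi-Y,\qquad m_u(y)=\E U^\xi(y),\qquad M(u)=\max_ym_u(y).
\]
We shall bound the variance of $U^\xi(y)$ from above by $\partial_um_u(y)$, and from below by $M(u)^2$ at a maximum point.

Fix $y$. For deterministic $\zeta$ let $\Phi(\zeta)=\E U^\zeta(y)$ and $I(x,\zeta)=\Phi(\zeta+e_x)-\Phi(\zeta)$. The additional car may be moved last. Hence $I(x,\zeta)$ is the mean number of departures from $y$ of a walk started at $x$ and stopped at the first spot left free by $\zeta$. The set of sites with a free spot decreases with $\zeta$. Therefore $0\leq I\leq\gamma$, and $I(x,\cdot)$ is nondecreasing. Moreover,
\begin{equation}\label{der}
\partial_um_u(y)=\sum_x\beta(x)\,\E I(x,\xi).
\end{equation}

{\it Upper bound on the variance.} Condition on $\xi$, and let its cars, located at $x_1,x_2,\ldots$, walk one after the other until they park or are lost. Let $\zeta_i$ be the configuration before the $i$-th walk, with the $i$-th car deleted. Suppose this walk leaves $y$ exactly $n_i$ times and parks at $z_i$. Put $Z_i=n_i+I(z_i,\zeta_i)$, the last term being zero if the car is lost. The $i$-th increment of the Doob martingale of $U^\xi(y)$ is $Z_i$ minus its conditional mean $I(x_i,\zeta_i)$. The Markov property gives $\E(n_i^2|\xi)\leq2\gamma\E(n_i|\xi)$, so that $\E(Z_i^2|\xi)\leq4\gamma\E(Z_i|\xi)$. The first $i-1$ walks are also admissible without the $i$-th car, whence $\E(Z_i|\xi)=I(x_i,\xi-e_{x_i})$. Thus
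\[
\Var(U^\xi(y)\,|\,\xi)\leq4\gamma\sum_x(X+\Pi)(x)\,I(x,\xi-e_x).
\]
If $V$ is a sum of independent Bernoulli and Poisson variables and $g$ is nondecreasing, then $\E[Vg(V-1)]\leq\E V\,\E g(V)$. Since $\E(X+\Pi)\leq\beta$, the right side has mean at most $4\gamma\,\partial_um_u(y)$, by (\ref{der}).

Next apply the Efron--Stein inequality to $\Phi(\xi)$. A Bernoulli summand of parameter $\alpha$ at $x$ contributes at most $\alpha\E I(x,\xi')^2$, where $\xi'\leq\xi$ is the smaller of the two configurations it can produce. By the Poisson Poincar\'e inequality, $\Pi(x)$ contributes at most $u\beta(x)\E I(x,\xi)^2$. As $I\leq\gamma$ and $I$ is nondecreasing, the total is at most $2\gamma\,\partial_um_u(y)$. Altogether,
\begin{equation}\label{varup}
\Var\,U^\xi(y)\leq6\gamma\,\partial_um_u(y).
\end{equation}

{\it Lower bound on the variance.} Let $V(y)$ be the number of spots left free at $y$. Counting particles gives
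\[
m_u=Qm_u+\E\xi+\E V.
\]
Where $\beta=0$ this reads $m_u=Qm_u$. We may assume $\beta\not\equiv0$. Since $Q1\leq1$ and $Q^n\to0$, the maximum of $m_u$ is then attained at some $y$ with $\beta(y)>0$. At this site $m_u\geq Qm_u$, so that
\[
\E\big[Y(y);\,U^\xi(y)=0\big]\geq\E V(y)\geq\epsilon\beta(y)/2.
\]
Consequently, if $\xi'$ is obtained by setting a suitable Bernoulli summand of $Y(y)$ equal to one, then $\Prob(U^{\xi'}(y)=0)\geq\epsilon/2$. Now $\xi\leq\xi'+e_y$, and one more car, moved last, leaves $y$ at most $\gamma$ times on average. By Markov's inequality, $\Prob(U^\xi(y)\leq2\gamma)\geq\epsilon/4$. If $M(u)\geq4\gamma$, we obtain $\Var\,U^\xi(y)\geq\epsilon M(u)^2/16$.

Suppose $M(0)\geq4\gamma$, as otherwise we are done. The function $M$ is a maximum of finitely many smooth nondecreasing functions. By (\ref{varup}) its right derivative is at least $\epsilon M^2/(96\gamma)$. Integrating over $[0,\epsilon/2]$ yields $1/M(0)\geq\epsilon^2/(192\gamma)$.\QED

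The next statement allows us to compare initial configurations by looking only at means.

\begin{corollary}\label{repl}
Suppose that $\zeta-\zeta'\leq\sum_iX_i-\sum_lY_l$, where each sum has at most three terms, and the $X_i,Y_l$ are fields which may depend on each other. Suppose that $\sum_i\E X_i\leq(1-\epsilon)\sum_l\E Y_l$ outside a set $F$. Then, for all $t$ and $y$,
\[
D_t^\zeta(y)\preceq_cD_t^{\zeta'}(y),\qquad c=C\gamma\Big(\epsilon^{-2}+\sum_{x\in F}\sum_i\E X_i(x)\Big),
\]
with a universal constant $C$.
\end{corollary}
\Proof We describe a complete schedule for $\zeta$. At time zero, first move the particles of the $X_i$ lying in $F$ until they are lost. Each costs at most $\gamma$ topplings of $y$ on average. We may now assume $X_i=0$ on $F$.

Take an independent Poisson field $\Pi$ of mean $(1-\epsilon/2)\sum_l\E Y_l$. Split it into Poisson fields in two ways, $\Pi=\sum_i\Pi_i=\sum_l\Pi'_l$, with $\E X_i\leq(1-\epsilon/2)\E\Pi_i$ and $\E\Pi'_l=(1-\epsilon/2)\E Y_l$. Then
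\[
\sum_iX_i-\sum_lY_l=\sum_i(X_i-\Pi_i)+\sum_l(\Pi'_l-Y_l),
\]
and Proposition \ref{park} applies to each bracket. Perform, still at time zero, the parking topplings of each bracket in turn. The resulting configuration is at most $\zeta'$. From then on, perform the topplings which the process started from $\zeta'$ would make with the remaining instructions. This schedule is complete, and Lemma \ref{least} concludes.\QED

We shall also need to transport a prescribed amount of mass.

\begin{lemma}\label{trans}
Let $w,a,b\geq0$ satisfy $w+b=Qw+a$. There are Poisson fields $A,B$ of means $a,b$ such that $D_t^\zeta(y)\preceq_{w(y)}D_t^{\zeta-A+B}(y)$.
\end{lemma}
\Proof At time zero, start $A(x)$ independent walks from each $x$. A walk which starts or arrives at $z$ stops with probability $b(z)/(w(z)+b(z))$, and otherwise continues by toppling $z$. The mean number of topplings solves the linear equation $v=(Qv+a)w/(w+b)$, whose only solution is $w$. The stopped walks form a Poisson field $B$ of mean $b$. Following these topplings by the true dynamics gives a complete schedule.\QED

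\section{Comparison with stationary networks.}
\subsection{The network.}
Let $\kappa,a,b:S\to[0,\infty)$ satisfy
\begin{equation}\label{traffic}
\kappa+b=Q\kappa+j+a.
\end{equation}
We define a process $\xi_t$ on $\{0,1\}^S$ by modifying the dynamics in two ways. There are extra injections at rate $a(x)$. Every particle reaching $x$, by injection or by toppling, is removed with probability $b(x)/(\kappa(x)+b(x))$.

We start from $\xi_0=1-H$, where $H$ is a Bernoulli field of mean $1/(1+\kappa)$. Fix a duration $\delta$ and put $H'=1-\xi_\delta$. Let $J,A,B,R$ count the ordinary injections, the extra injections, the removals and the topplings during $[0,\delta]$.

\begin{lemma}\label{net}
$H'$ has the law of $H$, and $B$ is a Poisson field of mean $\delta b$. Moreover $\E R=\delta\kappa$, and $\omega(y):=\E|R(y)-\delta\kappa(y)|$ satisfies
\begin{equation}\label{omega}
\omega(y)^2\leq C\gamma\Big(\delta\|\kappa\|+\Big\|\frac1{1+\kappa}+\delta(j+a+b)\Big\|\sum_xG(x,y)\Big).
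\end{equation}
\end{lemma}
\Proof We use the following facts on open migration processes \cite[Section 2.4]{Ke}. Suppose that a colony with $n$ individuals emits one at rate $g(n)$, with Poisson immigration and Markovian routing, and that $\kappa$ solves the traffic equations. In equilibrium the colonies are independent, with weights $\kappa(x)^n/(g(1)\cdots g(n))$. The streams leaving the system from the different colonies are independent Poisson processes.

Take $g(1)=1$ and $g(n)=L$ for $n\geq2$. Send the particles removed at $x$ to an auxiliary colony $x'$, from which they leave the system at rate $L$. By (\ref{traffic}), the traffic is $\kappa(x)$ at $x$ and $b(x)$ at $x'$. As $L\to\infty$, with probability tending to one, each sequence of fast moves during $[0,\delta]$ ends before the next ring or injection. The network thus converges to $\xi$, which proves the first sentence.

Let now $g=G(\cdot,y)$, so that $g-Pg=e_y$. Then
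\[
R(y)=\langle g,\,H'-H+J+A-B\rangle+W,
\]
where $W$ is the sum, over all topplings, of the centered value of $g$ at the destination ($g=0$ for a lost particle). Taking means gives $\E R(y)=\delta\langle g,\kappa-Q\kappa\rangle=\delta\kappa(y)$. Since column sums are at most one,
\[
\E W^2=\delta\langle\kappa,\,P(g^2)-(Pg)^2\rangle\leq\delta\|\kappa\|\,\langle g-Pg,\,g+Pg\rangle\leq2\gamma\delta\|\kappa\|.
\]
Each of the five fields $X$ above has $\Var\langle g,X\rangle\leq\gamma\|\E X\|\sum_xg(x)$, and (\ref{omega}) follows.\QED

\subsection{One step of the comparison.}
\begin{proposition}\label{step}
Let $\tilde B$ be an independent Poisson field of mean $\delta b/(1-\epsilon)$. For all $t\geq0$, at every site $y$,
\begin{align}
D_t^{1-H'+B}&\preceq_0D_{\delta+t}^{1-H+A},\label{low0}\\
\delta\kappa+D_t^{1-H'+B}&\preceq_{\omega}D_{\delta+t}^{1-H+A},\label{low}\\
D_{\delta+t}^{1-H-\tilde B}&\preceq_{\omega+192\gamma/\epsilon^2}\delta\kappa+D_t^{1-H'-A}.\label{up}
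\end{align}
\end{proposition}
\Proof Write $A_u,B_u$ for the counts up to time $u$. Start from $1-H+A$, so that all extra particles are present at time zero, and perform the topplings of $\xi$ during $[0,\delta]$. The heights are $\xi_u+(A-A_u)+B_u\geq\xi_u$, so this is legal. At time $\delta$ they equal $1-H'+B$. Continue with the true dynamics. Lemma \ref{least} gives (\ref{low0}) and (\ref{low}).

For (\ref{up}), start from $1-H-\tilde B$ and again perform the topplings of $\xi$. In addition, move each particle removed from $\xi$ until it reaches an unused unit of $\tilde B$ or is lost. The additional topplings solve the parking problem for $B-\tilde B$, using instructions which $\xi$ does not use. Proposition \ref{park} bounds their mean. The heights are at most $\xi_u-A_u\leq\xi_u$. After time $\delta$, perform the topplings of the process started from $1-H'-A$. This schedule is complete.\QED

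\section{The singular diffusion limit.}
From now on $p(z)$ is the step distribution of an irreducible random walk on $\Z^d$, with finite range, mean zero and $p(0)=0$. Put
\[
\cL=\tfrac12\sum_zp(z)(z\cdot\nabla)^2.
\]
Let $k,f\geq0$ be smooth functions on the unit torus $\T^d$, possibly zero, and let $s_N\in(0,1]$ converge to $s\in[0,1]$. On $S=(\Z/N\Z)^d$ we take
\[
p(x,y)=\Big(1-\frac{k(x/N)}{N^2}\Big)p(y-x),\qquad j(x)=\frac{f(x/N)}{N^2s_N}.
\]
Functions on $\T^d$ are evaluated at $x/N$ without further mention. The rescaled vacancy measure is
\[
\pi^N_t=\frac1{s_NN^d}\sum_x\big(1-\eta_{t\theta_N}(x)\big)\delta_{x/N},\qquad\theta_N=N^2s_N^2,
\]
and the limiting equation is
\begin{equation}\label{pde}
\partial_t\sigma=-(\cL-k)\Big(\frac1\sigma-s\Big)-f.
\end{equation}
For $s=1$ and $\rho=1-\sigma$, it reads $\partial_t\rho=(\cL-k)\frac{\rho}{1-\rho}+f$.

We call a solution {\it regular} if it is smooth, $\sigma>0$ and $s\sigma<1$. Smooth initial data with these two bounds give a regular solution for short times. By the maximum principle and classical parabolic theory, it is global if $f\equiv0$ or $\min k>0$.

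Initially, sites are vacant independently with probabilities $m_N(x)\in[0,1]$. We assume that, uniformly on $S$,
\begin{equation}\label{init}
m_N-s_N\sigma_0=(Q-1)g_N+o(s_N)\quad\mbox{for some $g_N$ with }\|g_N\|=o(N^2s_N).
\end{equation}
The simplest example is $m_N=s_N\sigma_0$.

\begin{theorem}\label{main}
Let $\sigma$ be a regular solution of (\ref{pde}) on $[0,T]$, and assume (\ref{cond}) and (\ref{init}). Then for every $t\leq T$, $\pi^N_t$ converges weakly, in probability, to $\sigma_t(u)\,du$.
\end{theorem}

\begin{theorem}\label{sharp}
Suppose that (\ref{cond}) fails. For every choice of $k$ and $f$ there is a regular solution such that, with $m_N=s_N\sigma_0$, this convergence fails for all sufficiently small $t>0$.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item For positive constants $k$ and $f$, Lemma \ref{net} with $a=b=0$ shows that the stationary density of vacancies is $ks_N/(ks_N+f)$. So $s_N$ is the distance from the pole which the driven system selects, and (\ref{cond}) says that $j\gamma_N\to0$.
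\item For $d\geq2$ the number $s_NN^d$ of vacancies still diverges at the threshold. The equation thus fails while the relative fluctuations of this number are still negligible.
\item For $s_N=1$, condition (\ref{init}) holds for all deterministic configurations with $\pi_0^N\to\sigma_0\,du$. Take $g_N=-\ell^{-1}\sum_{0\leq n<i<\ell}Q^n(m_N-\sigma_0)$, where $\ell/N^2\to0$ slowly. The remainder $\ell^{-1}\sum_{i<\ell}Q^i(m_N-\sigma_0)$ tends to zero uniformly by the local limit theorem.
\end{enumerate}

We prove Theorem \ref{main} in three steps. Note that (\ref{cond}) implies $s_NN^d\to\infty$. Also, for smooth $\varphi$, both $N^2(P-1)\varphi$ and $N^2(Q-1)\varphi$ equal $(\cL-k)\varphi+o(1)$ uniformly.

\subsection{Step 1: Barriers.}
Put $q=1/\sigma$, and for a positive function $\tilde q$ define
\[
\cE[\tilde q]=\partial_t(1/\tilde q)+(\cL-k)(\tilde q-s)+f.
\]
For $q^\pm=q\pm\alpha e^{Lt}$ we have
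\[
\cE[q^\pm]=\partial_tq\,\Big(\frac1{q^2}-\frac1{(q^\pm)^2}\Big)\mp\alpha e^{Lt}\Big(\frac L{(q^\pm)^2}+k\Big).
\]
Fix $L$ large, depending only on $q$. For all small $\alpha>0$ we then have, on $[0,T]\times\T^d$,
\begin{equation}\label{bar}
q^->s,\qquad\cE[q^+]<0<\cE[q^-].
\end{equation}
These inequalities persist if $k$ is replaced by $k+\alpha'$ with $\alpha'\in(0,\alpha)$ small enough. We make this replacement, also in the particle system, until the end of Step 3. It does not affect (\ref{init}).

The $n$-step probabilities of the walk on the torus are at most $C((n+1)^{-d/2}+N^{-d})$. With the added dissipation, therefore,
\begin{equation}\label{green}
\gamma\leq C(\alpha')\gamma_N,\qquad\sum_xG(x,y)\leq N^2/\alpha'.
\end{equation}

\subsection{Step 2: The number of topplings.}
We claim that, for $0<t\leq T$,
\begin{equation}\label{odo}
\limsup_{N\to\infty}\max_y\E\Big|\frac{D^{\eta_0}_{t\theta_N}(y)}{N^2s_N}-\int_0^t\big(q_u(y/N)-s\big)du\Big|\leq\alpha Te^{LT}.
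\end{equation}
Fix a large $n$, and put $h=t/n$ and $\delta=h\theta_N$. For $\tilde q=q^-$ or $q^+$, let $\tilde\sigma_i$ and $v_i$ be the values of $1/\tilde q$ and of $(\cL-k)(\tilde q-s)+f$ at time $ih$. Put
\[
\kappa_i=\frac1{s_N\tilde\sigma_i}-1,
\]
which is positive for large $N$. Then $\delta(Q\kappa_i-\kappa_i+j)=hs_N(v_i+o(1))$. Take a constant $K$, independent of $n$, with $K>1+\|v_i\|$ for all $i$. Define $a$ by $\delta a=hKs_N$, and $b_i\geq0$ by (\ref{traffic}). The fields of the $i$-th network have means
\[
\E H_i=\E H'_i=s_N\tilde\sigma_i,\qquad\E A_i=s_NhK,\qquad\E B_i=s_Nh(K+v_i+o(1)).
\]
By Taylor's formula,
\begin{equation}\label{taylor}
\tilde\sigma_{i+1}-\tilde\sigma_i+hv_i=h\,\cE[\tilde q](ih)+O(h^2),
\end{equation}
and the same holds with $v_{i+1}$ in place of $v_i$.

We shall apply Corollary \ref{repl} with $F=\emptyset$, and Proposition \ref{step}, a number of times and with an $\epsilon$ which do not depend on $N$. By (\ref{omega}) and (\ref{green}), each error is $O(\gamma_N+(\gamma_NN^2s_N)^{1/2})$ uniformly in $y$. By (\ref{cond}) this is $o(N^2s_N)$. We write $\preceq$ for a comparison with error $o(N^2s_N)$.

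{\it Lower bound.} Take $\tilde q=q^-$ and $\zeta_i=1-H_i+A_i$. We have
\[
\zeta_{i+1}-(1-H'_i+B_i)=(H'_i+A_{i+1})-(H_{i+1}+B_i).
\]
By (\ref{bar}) and (\ref{taylor}), Corollary \ref{repl} applies if $n$ is large. Together with (\ref{low}) it gives $\delta\kappa_i+D_u^{\zeta_{i+1}}\preceq D_{\delta+u}^{\zeta_i}$. Hence $\delta\sum_{i<n}\kappa_i\preceq D_{n\delta}^{\zeta_0}$.

To replace $\zeta_0$ by $\eta_0$, choose $\lambda>1$ with $\lambda\sigma_0<\tilde\sigma_0$. Apply Lemma \ref{trans} with $w=\lambda(\|g_N\|-g_N)=o(N^2s_N)$. By (\ref{init}) we can take $\E A=\lambda m_N+o(s_N)$ and $\E B=\lambda s_N\sigma_0+o(s_N)$. In
\[
(\zeta_0-A+B)-\eta_0=\big((1-\eta_0)+A_0+B\big)-(H_0+A),
\]
the two groups have means $m_N+s_N(\lambda\sigma_0+hK)$ and $\lambda m_N+s_N\tilde\sigma_0$, up to $o(s_N)$. For large $n$ the corollary applies again, and $D_{n\delta}^{\zeta_0}\preceq D_{n\delta}^{\eta_0}$.

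{\it Upper bound.} Take $\tilde q=q^+$ and $\zeta_i=1-H_i-\tilde B_i$. Now
\[
(1-H'_i-A_i)-\zeta_{i+1}=(H_{i+1}+\tilde B_{i+1})-(H'_i+A_i).
\]
By (\ref{bar}) and (\ref{taylor}), the corollary applies if $n$ is large and then $\epsilon$ is small. A configuration bounded by one does not topple at time zero, so iterating (\ref{up}) gives $D_{n\delta}^{\zeta_0}\preceq\delta\sum_{i<n}\kappa_i$.

Choose $\lambda<1$ with $\lambda\sigma_0>\tilde\sigma_0$. Apply Lemma \ref{trans} to $\eta_0$ with $w=\lambda(\|g_N\|+g_N)$, $\E A=\lambda s_N\sigma_0+o(s_N)$ and $\E B=\lambda m_N+o(s_N)$. In
\[
(\eta_0-A+B)-\zeta_0=(H_0+\tilde B_0+B)-\big((1-\eta_0)+A\big),
\]
the means are $\lambda m_N+s_N(\tilde\sigma_0+O(h))$ and $m_N+\lambda s_N\sigma_0$, up to $o(s_N)$. Hence $D_{n\delta}^{\eta_0}\preceq D_{n\delta}^{\zeta_0}$.

Finally, $\delta\sum_{i<n}\kappa_i/(N^2s_N)$ is a Riemann sum for $\int_0^t(\tilde q_u-s_N)du$. Letting $N\to\infty$ and then $n\to\infty$ proves (\ref{odo}).

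\subsection{Step 3: The vacancies.}
Let $\varphi$ be smooth. By (\ref{init}) and summation by parts, $\E\pi^N_0(\varphi)\to\int\varphi\sigma_0$. The variance of $\pi_0^N(\varphi)$ is $O(1/(s_NN^d))$. With $J$ the injections up to time $t\theta_N$,
\[
\langle\varphi,\eta_{t\theta_N}-\eta_0\rangle=\langle\varphi,J\rangle+\langle(P-1)\varphi,D^{\eta_0}_{t\theta_N}\rangle+W.
\]
Here $W$ is a martingale term to which each toppling contributes a variance $O(N^{-2})$. By (\ref{odo}), $\E W^2=O(s_NN^d)$. The variance of $\langle\varphi,J\rangle$ is of the same order. Divide by $s_NN^d$, insert (\ref{odo}), and compare with the time integral of (\ref{pde}). We find
\begin{equation}\label{final}
\limsup_{N\to\infty}\E\Big|\pi_t^N(\varphi)-\int\varphi\sigma_t\Big|\leq C\alpha,
\end{equation}
with $C$ independent of $\alpha$.

It remains to remove the added dissipation. In the basic coupling, the original process dominates the modified one. The number of sites where they differ increases only when the modified process loses a particle through $\alpha'$, and then by at most one. By (\ref{odo}), the mean number of such losses is $\alpha'N^{-2}\sum_y\E D^{\eta_0}_{t\theta_N}(y)\leq C\alpha s_NN^d$. So (\ref{final}) also holds for the original process. Letting $\alpha\to0$ proves Theorem \ref{main}.\QED

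\subsection{Hard driving.}
{\bf Proof of Theorem \ref{sharp}:} Pass to a subsequence with $N^2s_N\leq C_0\gamma_N$. In particular $s=0$. If $s_NN^d$ has a bounded subsequence, as it does for $d=1$, the atoms of $\pi_t^N$ have masses bounded below along it, and convergence to a positive density is impossible. We may thus assume $d\geq2$ and $s_NN^d\to\infty$, so that $\pi_0^N\to\sigma_0\,du$.

We count the transitions which change the configuration before time $t\theta_N$. Constants will not depend on $\sigma_0$. The mean number of injections is at most $Cts_NN^d$. For $d\geq3$, the mean number of rings is $t\theta_NN^d\leq C_0ts_NN^d$.

For $d=2$, stop the process when it has more than $\sqrt N$ vacancies. Until then, all but $CN^{3/2}$ sites are at distance more than $\sqrt N$ from the vacancies. A ring at such a site has no effect unless the walk travels this distance, or is lost, before it returns. This has probability at most $C/\log N$. The mean number of effective rings is therefore at most $Ct\theta_NN^2/\log N\leq CC_0ts_NN^2$. Since $s_NN^2=O(\log N)$, the probability of stopping before time $t\theta_N$ tends to zero.

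Each transition changes at most two sites. If $\pi_t^N\to\sigma_t\,du$ in probability, Fatou's lemma therefore gives
\begin{equation}\label{slow}
\Big|\int\varphi\,(\sigma_t-\sigma_0)\Big|\leq C_1t\,\|\varphi\|,
\end{equation}
with $C_1$ independent of $\sigma_0$, $\varphi$ and $t$. Take $\varphi(u)=\cos(2\pi\ell u_1)$ and $\sigma_0=1+\varphi/2$. Then $\cL\varphi=-c\ell^2\varphi$ with $c>0$. By (\ref{pde}), the derivative of $\int\varphi\sigma_t$ at $t=0$ is $c\ell^2\int\varphi/\sigma_0+O(1)$. The last integral is negative and does not depend on the integer $\ell\geq1$. For $\ell$ large, (\ref{slow}) is false for all small $t>0$.\QED

\section{Absorption in infinite volume.}
We now take $d\geq3$ and the process on $\Z^d$, without injection or dissipation. For finite $S\subset\Z^d$, let $\eta^S_t$ be the process in which particles leaving $S$ are lost. In the basic coupling, $\eta^S_t$ increases as $S\uparrow\Z^d$ to the process $\eta_t$ of \cite{Li}. We shall use that the full configuration is absorbing for $\eta_t$ (\cite{Li}; see also \cite[Theorem 1.3]{AG}).

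Let $\Sigma$ be the covariance matrix of $p$, and put $r(x)=(x\cdot\Sigma^{-1}x)^{1/2}$.

\begin{theorem}\label{abs}
Let the sites be vacant independently at time zero, with probabilities $m(x)$ such that $r(x)m(x)\to\alpha_*\in[0,\infty)$ as $|x|\to\infty$. Put $T_*=\alpha_*^2/(d-1)$. Then
\[
\Prob(\eta_t\equiv1)=0\ \mbox{ for }t<T_*,\qquad\Prob(\eta_t\equiv1)=1\ \mbox{ for }t>T_*.
\]
\end{theorem}

The time $T_*$ is the extinction time of $\sigma=(\alpha_*^2-(d-1)t)^{1/2}/r$, which solves $\partial_t\sigma=-\cL(1/\sigma)$ away from the origin. The proof follows two lemmas.

We write $D_t^{S,\zeta}$ for the number of topplings of the origin in the system on $S$. For $\zeta\geq0$ it increases with $S$, by Lemma \ref{least}, and we denote its limit by $D_t^\zeta$. By transience, $\gamma$ is bounded uniformly in $S$. Let $\Delta w(y)=\sum_zp(z)w(y-z)-w(y)$. Then $\Delta r\geq0$ by convexity, and for $0\leq\beta\leq1$,
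\begin{equation}\label{lap}
\Delta r^{1+\beta}=\tfrac12(1+\beta)(d-1+\beta)\,r^{\beta-1}+O(r^{\beta-2}).
\end{equation}

\subsection{Before the extinction time.}
\begin{lemma}\label{fin}
If $0<t<T_*$, then $\E D_t^{\eta_0}<\infty$.
\end{lemma}
\Proof Choose $\lambda>1$ with $\lambda t<T_*$. Put $\delta=t/n$ and $\alpha_i=(\alpha_*^2-\lambda(d-1)i\delta)^{1/2}$. For $n$ large,
\begin{equation}\label{down}
\alpha_{i+1}+\frac{(d-1)\delta}{2\alpha_{i+1}}<\alpha_i,\qquad0\leq i<n.
\end{equation}
On $S$ use the networks with $\kappa_i=r/\alpha_i$, $b_i=\Delta\kappa_i$ and $a_i(y)=\sum_{x\notin S}\kappa_i(x)p(y-x)$, for $1\leq i\leq n$. They satisfy (\ref{traffic}). Put also $H'_0=1-\eta_0$ and $A_0=0$.

By (\ref{lap}) and (\ref{down}), there are an $\epsilon>0$ and a finite set $F$, both independent of $S$, such that $\E(H_{i+1}+\tilde B_{i+1})\leq(1-\epsilon)\E H'_i$ outside $F$. Corollary \ref{repl} thus allows us to replace $1-H'_i-A_i$ by $1-H_{i+1}-\tilde B_{i+1}$, with an error bounded uniformly in $S$. We alternate this with (\ref{up}). Since $\kappa_i(0)=0$, we have $\omega(0)=0$, and we obtain $D_t^{S,\eta_0}\preceq_C0$ with $C$ independent of $S$.\QED

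\subsection{After the extinction time.}
\begin{lemma}\label{inf}
If $t>T_*$, then $D_t^{\eta_0}=\infty$ almost surely.
\end{lemma}
\Proof Choose $t'\in(T_*,t)$, $\lambda\in(T_*/t',1)$ and $0<\tau<\min(t',t-t')$. For $n$ large, put $\delta_i=(t'-\tau)/n$ for $i<n$ and $\delta_n=2\tau$, so that $\sum_{i=0}^n\delta_i<t$. Put $\alpha_i=(\lambda(d-1)(t'-i\delta_0))^{1/2}$ for $i\leq n$, and $\alpha_{n+1}=0$. Since $\lambda<1$, there is $\nu>0$ with
\begin{equation}\label{upseq}
\alpha_*+\nu<\alpha_0,\qquad\alpha_i+\nu<\alpha_{i+1}+\frac{(d-1)\delta_i}{2\alpha_i}\quad(0\leq i\leq n).
\end{equation}

We need networks of finite support. For $L\geq1$ let
\[
\kappa_{i,L}=\frac r{\alpha_i}\big(1-(r/L)^\beta\big)^+.
\]
Where $r>L$ we have $\Delta\kappa_{i,L}\geq0$. Where $0<r\leq L$, dropping the positive part and using (\ref{lap}) gives
\[
\Delta\kappa_{i,L}\geq-\frac{(d+1)\beta}{2\alpha_ir}-O(r^{-2}),
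\]
uniformly in $L$. Fix $\beta>0$ small. There is then a function $\mu$, equal to $\nu/r$ outside a finite set, such that $\delta_i(\Delta\kappa_{i,L})^-\leq\mu$ for all $i$ and $L$.

For $0\leq i\leq n+1$ let $\zeta_i=1-H_i+A_i$, with independent fields on $\Z^d$. Here $A_i$ is Poisson of mean $\mu$, $H_i$ is Bernoulli of mean $\alpha_i/(\alpha_i+r)$ for $i\leq n$, and $H_{n+1}=0$. We claim that
\begin{equation}\label{chain}
D_u^{\zeta_{i+1}}\preceq_CD_{\delta_i+u}^{\zeta_i}\qquad(0\leq i\leq n,\ u\geq0)
\end{equation}
for some finite $C$.

Fix a finite $\Lambda\ni0$, and take $S$ containing $\Lambda$ and the support of $\kappa=\kappa_{i,L}$. Consider the network with $a=(\Delta\kappa)^-$ and $b=(\Delta\kappa)^+$, run for time $\delta_i$. Its configuration $1-H+A$ is stochastically smaller than $\zeta_i$. By (\ref{low0}),
\[
D_u^{\Lambda,1-H'+B}\preceq_0D_{\delta_i+u}^{\zeta_i}.
\]
As $L\to\infty$, the means of $H'$ and $B$ converge on $\Lambda$ to $\alpha_i/(\alpha_i+r)$ and $\delta_i\Delta r/\alpha_i$. By (\ref{lap}) and (\ref{upseq}), for large $L$ Corollary \ref{repl} applies on $\Lambda$ to
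\[
\zeta_{i+1}-(1-H'+B)=(H'+A_{i+1})-(H_{i+1}+B),
\]
with $\epsilon$, $F$ and the error bound independent of $\Lambda$. Letting $\Lambda\uparrow\Z^d$ proves (\ref{chain}). Likewise, the first inequality in (\ref{upseq}) and Corollary \ref{repl} give $D_t^{\zeta_0}\preceq_CD_t^{\eta_0}$.

It follows that $D_0^{\zeta_{n+1}}\preceq_{C'}D_t^{\eta_0}$. In $\zeta_{n+1}=1+A_{n+1}$ the excess particles perform independent walks which never stop. The number of those reaching the origin is Poisson with mean $\sum_x\mu(x)G(x,0)/G(0,0)$. This is infinite, because $G(x,0)\asymp r^{2-d}$ on $\Z^d$. Hence $\E(M-D_t^{\eta_0})^+\leq C'$ for every $M$, which proves the lemma.\QED

\noindent{\bf Proof of Theorem \ref{abs}:} Let $t<t'<T_*$ and $0\in\Lambda\subset S$. By the Markov property and Lemma \ref{least},
\[
\E D_{t'}^{\eta_0}\geq\Prob(\eta_t^S=1\mbox{ on }\Lambda)\;\E D_{t'-t}^{\Lambda,1}.
\]
Let $S\uparrow\Z^d$ and then $\Lambda\uparrow\Z^d$. The last factor tends to infinity, by Lemma \ref{inf} with $m=0$. The left side is finite by Lemma \ref{fin}. So $\Prob(\eta_t\equiv1)=0$.

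Let now $t>T_*$. We show that infinitely many topplings fill every finite set, by an argument close to \cite[Lemma 3.2]{AG}. Take a finite $\Lambda\ni0$ each of whose sites can be reached from $0$ by a path of the walk inside $\Lambda$. Such sets exhaust $\Z^d$. For $S\supset\Lambda$, let $\tau_S$ be the first time at which $\eta^S=1$ on $\Lambda$.

In a transition up to time $\tau_S$, a particle leaving the origin has a probability at least $c_\Lambda>0$ to stop in $\Lambda$ before it returns: it suffices to follow a self-avoiding path towards a vacancy. Each stop in $\Lambda$ fills a site which was vacant initially or was emptied by a ring. Therefore
\[
\E D_{t\wedge\tau_S}^{S,\eta_0}\leq|\Lambda|(1+t)/c_\Lambda.
\]
By Lemma \ref{inf}, $\Prob(\tau_S>t)\to0$ as $S\uparrow\Z^d$. The strong Markov property and the basic coupling now give, for $x\in\Lambda$,
\[
\Prob(\eta_t(x)=0)\leq\sup_{u\leq t}\Prob^{1}(\eta^\Lambda_u(x)=0),
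\]
where $\Prob^1$ refers to the full initial configuration. The probabilities on the right are continuous in $u$. They decrease to zero as $\Lambda\uparrow\Z^d$, since the full configuration is absorbing. By Dini's theorem the supremum tends to zero.\QED

\end{document}
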